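\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage[authoryear]{natbib}
\usepackage{dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathds{E}}
\renewcommand{\P}{\mathds{P}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}
\newcommand{\0}{{\bf 0}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\mt}{\widetilde{m}_{\infty,n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption (H)}

\bibpunct{(}{)}{;}{a}{,}{,}

\begin{document}

\begin{center}
{\Large \textbf{\textsf{A short proof of the rates of consistency of KeRF estimates}}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
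\medskip

\begin{abstract}
\noindent
A KeRF estimate is a kernel estimate whose kernel is the probability that two points share a cell of a random tree. Scornet bounded the rates of consistency of the centred and uniform KeRF estimates, and Iakovidis and Arcozzi sharpened his bounds. We prove these rates by one short argument, which covers both estimates and uses neither a tail inequality nor a formula for the kernels. An identity from importance sampling removes the random denominator, and the remaining integrals are bounded by means of products of independent variables. The resulting inequality holds for every sample size and every tree level, and the noise need only have bounded variance. It gives rates without logarithmic factor and, for uniform KeRF, a better exponent.

\medskip
\noindent \emph{Index Terms} --- Random forests, kernel methods, rate of consistency, ratio estimates.

\medskip
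\noindent \emph{2010 Mathematics Subject Classification}: 62G05, 62G20.
\end{abstract}

\section{Introduction}

A random forest \citep{Br01} predicts the response at a point $\bx$ by averaging the observations in the cell of $\bx$, tree by tree, and then averaging over the trees. If the observations of all these cells are pooled before any average is taken, the result is a kernel estimate. Building on \citet{Br00} and \citet{GeErWe06}, \citet{Sc16} studied this procedure under the name KeRF (Kernel based on Random Forests). His main results, Theorems 4.1 and 4.2 in the arXiv version, concern centred and uniform trees of level $k$. For a uniform design on $[0,1]^d$, a Lipschitz regression function and Gaussian noise, they bound the mean squared error at every point, for all $n>1$, by
\begin{align}
C n^{-1/(3+d\log 2)}(\log n)^2 \qquad \textrm{and} \qquad C n^{-2/(6+3d\log 2)}(\log n)^2, \label{source_rates}
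\end{align}
respectively. Here $k\to\infty$ and $n/2^k\to\infty$, and the value of $k$ is chosen at the end of the proofs.

Those proofs have two parts. The bias is computed from multinomial formulas for the kernels, which in the uniform case leads to series of incomplete Gamma integrals. The fluctuations are handled with the decomposition of \citet{GrKrPa84}: one isolates an event on which numerator and denominator are close to their means, treats its complement with Chebyshev's inequality and the moments of a Gaussian maximum, and optimizes the threshold that defines the event. \citet{IaAr24a} keep this scheme and Scornet's bias bounds, and replace Chebyshev's inequality by exponential ones. They reach
\begin{align}
C n^{-1/(1+d\log 2)}\log n \qquad \textrm{and} \qquad C n^{-2/(2+3d\log 2)}\log n. \label{ia_rates}
\end{align}
In other directions, \citet{ArBoSc23} and \citet{IaAr24b} study centred KeRF with trees of level about $\log_2 n$. \citet{ClOR26} bound the risk of KeRF estimates made of finitely many partitions. Their bound involves the largest cell diameter in the ensemble and a factor equal to the number of trees, so it does not pass to infinite forests.

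The aim of this note is to prove (\ref{source_rates}), and rates better than (\ref{ia_rates}), with much less work. The first step replaces the exceptional event, its threshold and the tail bounds by one algebraic identity. This device is the usual one for self-normalized importance sampling \citep[][Theorem 2.1]{AgPaSaSt17}, and we only add a conditioning that allows unbounded noise. The second step replaces the formulas for the kernels by the fact that each kernel is the mean of the indicator of a random box. Reading the sides of a cell as products of independent factors is standard for purely random forests, as is the use of two independent trees to bound a variance \citep{Bi12,ArGe14,Kl21}. Our contribution is to see that these two steps suffice, for both KeRF estimates at once. All that we use is proved below.

Section 2 defines the estimates. Section 3 states the bound on the fluctuations of a kernel estimate, and Section 4 the results on KeRF. The proofs are collected in Section 5.

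\section{Notations and first definitions}

\subsection{Notations}

We observe $n$ independent copies $(\bX_1,Y_1),\hdots,(\bX_n,Y_n)$ of a pair $(\bX,Y)$ with values in $[0,1]^d\times\mathds{R}$. Lebesgue measure is denoted by $\lambda$, integrals are over $[0,1]^d$, and $0/0=0$. We work under the following hypothesis.

\begin{assumption}
The vector $\bX$ is uniform on $[0,1]^d$, and $Y=m(\bX)+\varepsilon$ with $\E[\varepsilon\,|\,\bX]=0$ and $\E[\varepsilon^2\,|\,\bX]\leq\sigma^2$. Moreover, $|m(\bz)-m(\bx)|\leq L\sum_{j=1}^d|z_j-x_j|$ for all $\bx,\bz\in[0,1]^d$.
\end{assumption}

This contains assumption (H2) of \citet{Sc16}, in which $\varepsilon$ is Gaussian and independent of $\bX$. We set $\kappa^2=4\|m\|_\infty^2+\sigma^2$.

\subsection{Centred and uniform KeRF}

A tree of level $k$ is obtained from $[0,1]^d$ by $k$ rounds of cuts. In each round, every cell picks one of the $d$ coordinates uniformly at random and is cut along it: at the midpoint in a \emph{centred} tree, at a uniform position in a \emph{uniform} tree. All choices are independent of one another and of the data. The sides of the cells have the form $]a,b]$ or $[0,b]$.

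The \emph{connection function} is the probability that $\bz$ lies in the cell of $\bx$. It is written $K_k^{cc}(\bx,\bz)$ for centred trees and $K_k^{uf}(\bx,\bz)$ for uniform trees. Fix $\bx\in[0,1]^d$. The infinite KeRF estimates in (\ref{source_rates}) are
\begin{align}
\mt(\bx)=\frac{\sum_{i=1}^nY_iK(\bX_i)}{\sum_{i=1}^nK(\bX_i)}, \label{def_kerf}
\end{align}
where
\begin{align*}
K(\bz)=K_k^{cc}(\bx,\bz)\quad\textrm{(centred KeRF)},\qquad K(\bz)=K_k^{uf}(\0,|\bz-\bx|)\quad\textrm{(uniform KeRF)},
\end{align*}
and the absolute value is taken coordinatewise. Thus, as in \citet{Sc16} and \citet{IaAr24a}, uniform KeRF always refers to the translation-invariant kernel.

\section{Fluctuations of a kernel estimate}

We first compare the ratio (\ref{def_kerf}) with the ratio of the expectations. Trees play no role here.

\begin{proposition}\label{prop_ratio}
Assume {\bf (H)}. Let $K:[0,1]^d\to[0,1]$ be any measurable function with $\int K>0$, define $\mt(\bx)$ by (\ref{def_kerf}), and let $\overline{m}=\int mK\big/\int K$. Then
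\begin{align*}
\E\big[(\mt(\bx)-\overline{m})^2\big]\leq\frac{4\kappa^2}{n}\,\frac{\int K^2}{(\int K)^2}.
\end{align*}
\end{proposition}

Without noise, this is the importance sampling bound of \citet{AgPaSaSt17}; see also \citet[Theorem 3.5]{SaAl24}. \citet{DoLa09} obtain moment bounds for such ratios under dependence, at the cost of higher moments.

\section{Rates of consistency of the two KeRF estimates}

The two models differ only through the law of a random factor $U$ and three constants:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
 & $U$ & $c$ & $\rho=1-(1-2\E[U^2])/d$ & $\tau=4(\E\sqrt{U})^2$\\ \hline
centred & equal to $1/2$ & $1$ & $1-1/(2d)$ & $2$\\
uniform & uniform on $[0,1]$ & $2^d$ & $1-1/(3d)$ & $16/9$
\end{tabular}
\end{center}
In both cases $\E U=1/2$. Let $U_1,\hdots,U_k$ be copies of $U$ and $J_1,\hdots,J_k$ be uniform on $\{1,\hdots,d\}$, all independent. Put
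\begin{align*}
V_j=\prod_{t\,:\,J_t=j}U_t \qquad\textrm{and}\qquad \Pi=V_1\cdots V_d=U_1\cdots U_k.
\end{align*}
The next proposition is all we need to know about the trees.

\begin{proposition}\label{prop_box}
In both models, there is a random box $B\subset[0,1]^d$, defined jointly with $V_1,\hdots,V_d$, such that $K(\bz)=\P[\bz\in B]$ for all $\bz\in[0,1]^d$, and
\begin{align*}
B\subset\prod_{j=1}^d[x_j-V_j,x_j+V_j],\qquad \Pi\leq\lambda(B)\leq c\,\Pi.
\end{align*}
\end{proposition}

Combining the two propositions gives our main inequality.

\begin{theorem}\label{main_theorem}
Assume {\bf (H)}. For centred and for uniform KeRF, for all $n\geq1$, $k\geq0$ and $\bx\in[0,1]^d$,
\begin{align*}
\E\big[(\mt(\bx)-m(\bx))^2\big]\leq2(cLd)^2\rho^{2k}+8c\kappa^2\,\frac{\tau^k}{n}.
\end{align*}
\end{theorem}

Rates follow by choosing $k$. Let $b=2(1-\rho)$, that is, $b=1/d$ in the centred case and $b=2/(3d)$ in the uniform case.

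\begin{corollary}\label{cor_rates}
Assume {\bf (H)}, and let $r_n=\sup_{\bx}\E[(\mt(\bx)-m(\bx))^2]$. Below, $C$ does not depend on $n$.
\begin{itemize}
\item[$(i)$] If $k\to\infty$ and $n/2^k\to\infty$, then $r_n\to0$.
\item[$(ii)$] If $k$ stays within a bounded distance of $\log\big(n/(\log n)^2\big)/(3b+\log2)$, then, for all $n>1$,
\begin{align*}
r_n&\leq Cn^{-1/(3+d\log2)}(\log n)^2 &&\textrm{for centred KeRF},\\
r_n&\leq Cn^{-2/(6+3d\log2)}(\log n)^2 &&\textrm{for uniform KeRF}.
\end{align*}
\item[$(iii)$] If $k=\lceil\log n/\log(\tau/\rho^2)\rceil$, then, for all $n\geq1$,
\begin{align*}
r_n\leq Cn^{-\gamma},\qquad\textrm{where}\quad\gamma=\frac{\log(1/\rho^2)}{\log(\tau/\rho^2)}.
\end{align*}
Moreover, $\gamma>1/(1+d\log2)$ for centred KeRF, and $\gamma>2/(2+3d\log(16/9))$ for uniform KeRF.
\end{itemize}
\end{corollary}

The levels in $(ii)$ are those selected in the proofs of \citet{Sc16}, so $(i)$ and $(ii)$ are his two theorems. Statement $(iii)$ improves on (\ref{ia_rates}).

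\paragraph{Centred KeRF.} The exponent $\gamma$ is the one found by \citet{Kl21} for the integrated risk of centred forests, where he gains a further logarithmic factor. For $d=1$, it equals the minimax exponent $2/3$.

\paragraph{Uniform KeRF.} The variance term $(16/9)^k/n$, in place of $2^k/n$, appears to be new. At the level $k=\lfloor\log_2n\rfloor$ it is at most $(8/9)^k$, so uniform KeRF still converges at a polynomial rate there, in every dimension. Theorem \ref{main_theorem} does not give consistency of centred KeRF at that level.

\paragraph{On the choice of $k$.} The theorems of \citet{Sc16} display only the conditions $k\to\infty$ and $n/2^k\to\infty$. These give consistency, but the rates (\ref{source_rates}) require a tuned level, as in his proofs and in $(ii)$. The following fact shows that this cannot be avoided.

\begin{proposition}\label{prop_level}
Assume {\bf (H)} with $m(\bz)=z_1$, and let $k=\lceil\log\log n\rceil$. In both models, for all $n$ large enough,
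\begin{align*}
\E\big[(\mt(\0)-m(\0))^2\big]\geq\frac{\rho^2}{16}\,(\log n)^{2\log\rho}.
\end{align*}
\end{proposition}

\section{Proofs}

\begin{proof}[Proof of Proposition \ref{prop_ratio}]
Let
\begin{align*}
R=\mt(\bx)-\overline{m},\qquad S=\sum_{i=1}^nK(\bX_i),\qquad T=\sum_{i=1}^nK(\bX_i)(Y_i-\overline{m}).
\end{align*}
Then $SR=T$, even when $S=0$, and therefore
\begin{align}
(\E S)\,R=T+(\E S-S)\,R. \label{identity}
\end{align}
The terms of $T$ are independent and centred. Since $|\overline{m}|\leq\|m\|_\infty$, we have $\E[(Y-\overline{m})^2\,|\,\bX]\leq\kappa^2$, so $\E[T^2]\leq n\kappa^2\int K^2$.

Given $\bX_1,\hdots,\bX_n$, the estimate is a combination of the independent variables $Y_i$, with nonnegative weights of sum at most $1$. Its conditional mean thus lies in $[-\|m\|_\infty,\|m\|_\infty]$, and its conditional variance is at most $\sigma^2$. Hence $\E[R^2\,|\,\bX_1,\hdots,\bX_n]\leq\kappa^2$. As $S$ depends only on the $\bX_i$,
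\begin{align*}
\E\big[(\E S-S)^2R^2\big]\leq\kappa^2\,\mathrm{Var}(S)\leq n\kappa^2\int K^2.
\end{align*}
By (\ref{identity}), $(\E S)^2\,\E[R^2]\leq4n\kappa^2\int K^2$, and $\E S=n\int K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_box}]
In the centred case, let $B$ be the cell of $\bx$, and $J_t$ the direction in which the cell containing $\bx$ is cut in round $t$. Each cut halves one side. So $B$ contains $\bx$ and has sides of lengths $V_1,\hdots,V_d$, and $\lambda(B)=\Pi$.

In the uniform case, follow the cell of $\0$. Round $t$ multiplies its side in a uniform direction $J_t$ by an independent uniform factor $U_t$, so the final cell is $\prod_j[0,V_j]$. Therefore $K(\bz)=\P[\bz\in B]$ with
\begin{align*}
B=[0,1]^d\cap\prod_{j=1}^d[x_j-V_j,x_j+V_j].
\end{align*}
The $j$-th side of $B$ has length $\min(V_j,x_j)+\min(V_j,1-x_j)$, which lies between $V_j$ and $2V_j$ because $V_j\leq1$.
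\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Let $B'$ be an independent copy of $B$, and note that $\lambda(B\cap B')\leq\sqrt{\lambda(B)\lambda(B')}$. Proposition \ref{prop_box}, Fubini's theorem and the independence of the $k$ rounds give
\begin{align}
\int K&=\E\lambda(B)\geq\E\Pi=2^{-k}, \label{int1}\\
\int K^2&=\E\lambda(B\cap B')\leq c\,\big(\E\sqrt{\Pi}\big)^2=c\,(\tau/4)^k, \label{int2}\\
\int K(\bz)\,|z_j-x_j|\diff\bz&\leq\E[\lambda(B)V_j]\leq c\,\E[\Pi V_j]=c\,(\rho/2)^k. \label{int3}
\end{align}
For the last equality, round $t$ contributes to $\Pi V_j$ the factor $U_t^2$ if $J_t=j$ and $U_t$ otherwise, and this factor has mean $\E[U^2]/d+(1-1/d)/2=\rho/2$.

By (\ref{int1}), (\ref{int3}) and the Lipschitz condition, $|\overline{m}-m(\bx)|\leq cLd\rho^k$. By (\ref{int1}), (\ref{int2}) and Proposition \ref{prop_ratio},
\begin{align}
\E\big[(\mt(\bx)-\overline{m})^2\big]\leq4c\kappa^2\tau^k/n. \label{fluct}
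\end{align}
The theorem follows from $(u+v)^2\leq2u^2+2v^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_rates}]
We have $\rho^2<e^{-b}$ and $\tau\leq2$, so Theorem \ref{main_theorem} gives $r_n=O(e^{-bk}+2^k/n)$. This proves $(i)$.

For $(ii)$, let $N=n/(\log n)^2\geq1$ and $\beta=b/(3b+\log2)$, which is $1/(3+d\log2)$ in the centred case and $2/(6+3d\log2)$ in the uniform case. Then $e^{-bk}=O(N^{-\beta})$ and $2^k/n=O(N^{1-3\beta}/n)=O(N^{-3\beta})$. Hence $r_n=O(N^{-\beta})=O(n^{-\beta}(\log n)^2)$.

For $(iii)$, the choice of $k$ gives $\rho^{2k}\leq n^{-\gamma}$ and $\tau^k/n\leq\tau n^{-\gamma}$. Finally, $\log(1/\rho^2)>b$ implies $\gamma>b/(b+\log\tau)$, which is the stated lower bound in each case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_level}]
At $\bx=\0$, we have $B=\prod_j[0,V_j]$ in both models, so $\overline{m}=\E[\Pi V_1/2]/\E\Pi=\rho^k/2$, while $m(\0)=0$. By (\ref{fluct}) and the triangle inequality, the root mean squared error is at least $\rho^k/2-2\kappa(c\tau^k/n)^{1/2}$. For $k=\lceil\log\log n\rceil$ and $n$ large, this exceeds $\rho^k/4$, and $\rho^k\geq\rho\,(\log n)^{\log\rho}$.
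\end{proof}

\end{document}
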